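\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\title[The degenerate Zakharov system]{The range of local well-posedness for the degenerate Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degenerate Zakharov system describes a laser beam in a plasma and has no dispersion along the beam. We prove local well-posedness in anisotropic Sobolev spaces down to the scaling line, including data without any longitudinal regularity. In dimensions three and four we determine exactly for which exponents the flow map is smooth, endpoints included. In higher dimensions we do so apart from one boundary half-line.
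\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A laser beam that crosses a plasma changes the density of the plasma, and is in turn refracted by it. In the paraxial approximation (see \cite{SS99}) the amplitude $E$ of the beam and the real-valued density fluctuation $n$ satisfy
\begin{equation}\label{eq:dZ}
\begin{split}
i(\partial_tE+\partial_zE)+\Delta'E&=nE,\\
\partial_t^2n-\Delta'n&=\Delta'|E|^2,\\
(E,n,\partial_tn)|_{t=0}&=(E_0,n_0,n_1).
\end{split}
\end{equation}
Here $(x,z)\in\R^{d-1}\times\R$, the beam travels in the $z$-direction, and $\Delta'$ and $\nabla'$ act on $x$ only. The physical dimension is $d=3$. We measure the data in the spaces $H^{s,s'}(\R^d)$ with norm
\[
\|f\|_{H^{s,s'}}=\|\LR{\xi}^s\LR{\zeta}^{s'}\widehat f(\xi,\zeta)\|_{L^2(\R^{d-1}\times\R)}.
\]
Our main result is the following; Theorem \ref{thm:lwp} specifies the solution spaces.

\begin{thm}\label{thm:main}
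Let $d\ge3$ and
\begin{equation}\label{eq:range}
s\ge0,\qquad s'\ge0,\qquad s>\frac{d-4}2,\qquad s+2s'>\frac{d-2}2.
\end{equation}
Then \eqref{eq:dZ} is locally well-posed, with a real-analytic flow map, for
\[
(E_0,n_0,|\nabla'|^{-1}n_1)\in H^{s,s'}(\R^d)\times\big(H^{s-\frac12,s'}(\R^d)\big)^2.
\]
\end{thm}

The second result is a converse.

\begin{thm}\label{thm:sharp}
Let $d\ge3$ and $s,l,s'\in\R$. Suppose that the flow map of \eqref{eq:dZ} is $C^3$ near the origin of $H^{s,s'}\times(H^{l,s'})^2$. Then $l=s-\frac12$, and either \eqref{eq:range} holds or
\begin{equation}\label{eq:open}
d\ge5,\qquad s=\frac{d-4}2,\qquad s'>\frac12.
\end{equation}
\end{thm}

For $d=3$ and $d=4$ the two theorems give a necessary and sufficient condition. In the physical dimension it reads $l=s-\frac12$, $s,s'\ge0$, $s+2s'>\frac12$. Thus one may take $E_0\in H^{0,\frac14+\varepsilon}$ or $E_0\in H^{\frac12+\varepsilon,0}$, but $\varepsilon=0$ fails in both cases. We do not decide the case \eqref{eq:open}. Note also that Theorem \ref{thm:sharp} concerns smoothness of the flow map and makes no claim about mere continuity.

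\subsection*{Previous results}
For the classical Zakharov system, low regularity solutions were constructed in \cite{GTV97}, and then in \cite{BHHT09} and \cite{BH11} in two and three dimensions. In higher dimensions the range with an analytic flow map was determined in \cite{CHN23}. The exponent $s$ in \eqref{eq:open} is the lowest one of \cite{CHN23} on $\R^{d-1}$.

The Cauchy problem \eqref{eq:dZ} was raised by Colin and Colin \cite{CC04}, and Colin and M\'etivier \cite{CM06} showed that it is ill-posed for periodic data. On $\R^3$ it was solved by Linares, Ponce and Saut \cite{LPS05} at the level of $H^5$, and by Barros and Linares \cite{BL15} at the level of $H^2$, with additional conditions on the data. Kato \cite{K21} treated $s>\frac{d-1}2$, $s'>\frac12$, and identified $s+2s'=\frac{d-2}2$ as the scaling line. The best result known to us is that of Herr, Kato, Kinoshita and Spitz \cite{HKKS23}, who reached $s>\frac{d-2}2$, $s'>\frac12$. Their range lies one derivative above the scaling line. Theorem \ref{thm:main} closes this gap and removes the condition $s'>\frac12$.

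Our proof rests on a convolution estimate in which the longitudinal frequency plays the role of an additional modulation. Estimates of this type, with an angular decomposition, go back to \cite{BHHT09,BH11}, where they are derived from nonlinear Loomis--Whitney inequalities. We give an elementary proof that covers all dimensions and all frequency configurations. Fourier restriction norms alone cannot close the iteration, as shown in \cite[Appendix A]{HKKS23}. Following \cite{LPS05,HKKS23} we therefore use local smoothing, and we combine it with the convolution estimate by a localization in space. For $s'=0$ we use the spaces of \cite{HKKS23}, which are adapted from \cite{BIKT11}, separately on each characteristic $z-t=\mathrm{const}$. This use of characteristics is familiar from one-dimensional Dirac equations, see \cite{C11}.

\subsection*{Organisation of the paper}
Section \ref{sec:pre} contains the function spaces and the linear theory. In Section \ref{sec:lwp} we state the nonlinear estimates and deduce Theorem \ref{thm:main}. These estimates are established in Section \ref{sec:nonlin}. The examples that prove Theorem \ref{thm:sharp} are in the appendix.

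\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
We put $m=d-1\ge2$. The variables dual to $(t,x,z)$ are $(\tau,\xi,\zeta)$, and $(\cdot,\cdot)$ is the $L^2$ inner product. The letters $\lambda,\nu,w,L,M$ denote dyadic numbers $\ge1$. Let $P_\lambda$ be the smooth inhomogeneous Littlewood--Paley projections in $x$, and $u_\lambda=P_\lambda u$. A function \emph{has frequency $\lambda$} if $\LR\xi\sim\lambda$ on its Fourier support. We write
\begin{gather*}
U(t)=e^{it\Delta'-t\partial_z},\qquad W(t)=e^{it|\nabla'|},\\
\cI g=\int_0^tU(t-t')g(t')\,dt',\qquad \cJ g=\int_0^tW(t-t')g(t')\,dt'.
\end{gather*}
Let $\sigma=\tau+|\xi|^2+\zeta$, and let $Q_L$ be the Fourier projection onto $L\le\LR\sigma<2L$. Define
\begin{gather*}
\|u\|_{X^b}=\|\LR\sigma^b\widehat u\|_{L^2},\qquad
\|n\|_{Y^b_\pm}=\|\LR{\tau\mp|\xi|}^b\widehat n\|_{L^2},\\
\|u\|_{Z_\lambda}=\|u\|_{L^\infty_tL^2_{x,z}}+\sup_LL^{\frac12}\|Q_Lu\|_{L^2}
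+\sup_B\Big(\frac\lambda{r_B}\Big)^{\frac12}\|\one_B(x)u\|_{L^2},
\end{gather*}
where $B$ runs over the balls in $\R^m$ of radius $r_B\ge1$. The last term is a local smoothing norm in the form used in \cite{PV99}. Clearly $\|u\|_{X^b}\lesssim\|u\|_{Z_\lambda}$ for $b<\frac12$. Let $Z^{s,s'}$ and $Y^{l,s',b}_\pm$ be the closures of the $L^2$ functions with compact Fourier support under
\[
\|u\|_{Z^{s,s'}}^2=\sum_\lambda\lambda^{2s}\|\LR{\partial_z}^{s'}u_\lambda\|_{Z_\lambda}^2,\qquad
\|n\|_{Y^{l,s',b}_\pm}=\|\LR{\nabla'}^l\LR{\partial_z}^{s'}n\|_{Y^b_\pm}.
\]
Then $Z^{s,s'}\subset C(\R;H^{s,s'})$. We omit the subscript $+$, and we indicate restriction to $[0,T]$ by appending $(T)$. We fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[0,1]$.

For $s'=0$ we need the norms of \cite{HKKS23} on $[0,T]\times\R^m$. Let $p=\frac{2(m+2)}m$ and $c_\lambda=\lambda^{\frac{m-1}2}(1+\log\lambda)$. Let $L^{q,r}_j$ denote $L^q$ in $x_j$ with values in $L^r$ in the remaining variables, including $t$. Let $P_{\lambda,j}$ be the multiplier $\phi(\xi\cdot e_j/\lambda)$, where $\phi\in C_0^\infty(\R\setminus\{0\})$ is the even cutoff from \cite{HKKS23}, equal to $1$ on $[\frac1{2\sqrt m},2]$. Set
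\[
\|u\|_{F_\lambda}=\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^p_{t,x}}+\sum_{j=1}^m\Big(c_\lambda^{-1}\|u\|_{L^{2,\infty}_j}+\lambda^{\frac12}\|P_{\lambda,j}u\|_{L^{\infty,2}_j}\Big),
\]
without the last term if $\lambda=1$. The space $F^s(T)\subset C([0,T];H^s(\R^m))$ is the closure of the smooth functions under $(\sum_\lambda\lambda^{2s}\|u_\lambda\|_{F_\lambda}^2)^{1/2}$.

\subsection*{Linear estimates}
Let $\cK$ be the Fourier multiplier $(1+i\sigma)^{-1}$, that is,
\[
\cK g(t)=\int_{-\infty}^te^{-(t-t')}U(t-t')g(t')\,dt'.
\]

\begin{lem}\label{lem:K}
For $g\in L^2(\R^{1+d})$ we have $\|\cK P_\lambda g\|_{Z_\lambda}\lesssim\sup_v|(g,v)|$, where $v$ runs over the functions of frequency $\lambda$ with $\|v\|_{Z_\lambda}\le1$.
\end{lem}

\begin{proof}
We call $a$ an atom if it has one of the following forms:
\begin{enumerate}
\item[(i)] $\|a\|_{L^1_tL^2_{x,z}}\le1$;
\item[(ii)] $a=Q_La$ and $\|a\|_{L^2}\le L^{1/2}$ for some $L$;
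\item[(iii)] $a=\one_Ba$ and $\|a\|_{L^2}\le(\lambda/r_B)^{1/2}$ for some $B$.
\end{enumerate}
Then $\|u\|_{Z_\lambda}\sim\sup_a|(u,a)|$. It suffices to show that
\begin{equation}\label{eq:atoms}
|(\cK P_\lambda a,a')|\lesssim1\quad\text{for all atoms }a,a',
\end{equation}
because this gives $\|P_\lambda\cK^*a'\|_{Z_\lambda}\lesssim1$, while $(\cK P_\lambda g,a')=(g,P_\lambda\cK^*a')$.

We start with the local smoothing argument of \cite{KPV93}. After a Fourier transform in all variables except $x_j$, the operator $\partial_{x_j}(L+i\sigma)^{-1}$ is convolution with $\frac i2\operatorname{sgn}(x_j)e^{-\beta|x_j|}$, where $\Re\beta>0$. So it maps $L^1_{x_j}L^2$ to $L^\infty_{x_j}L^2$, uniformly in $L$. For $\lambda\ge2$, both $P_\lambda$ and $P_\lambda^2$ have the form $\lambda^{-1}\sum_jT_j\partial_{x_j}$, where the $T_j$ are convolutions in $x$ with kernels bounded in $L^1$. Hence
\begin{equation}\label{eq:ls}
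\|\one_{B'}P_\lambda^k(L+i\sigma)^{-1}\one_B\|_{L^2\to L^2}\lesssim\lambda^{-1}(r_Br_{B'})^{\frac12},\qquad k=1,2.
\end{equation}
For $\lambda=1$ this is trivial. It proves \eqref{eq:atoms} for two atoms of type (iii).

Next, every atom satisfies $\|Q_LP_\lambda a\|_{L^2}\lesssim L^{1/2}$ for all $L$. For type (i) this is Bernstein's inequality in $t$, applied to $U(-t)a$, and for type (ii) it is clear. For type (iii), \eqref{eq:ls} gives
\[
\|Q_LP_\lambda a\|_{L^2}^2\lesssim L\Re\big(P_\lambda^2(L+i\sigma)^{-1}a,a\big)\lesssim L.
\]
This proves \eqref{eq:atoms} whenever one of the atoms has type (ii).

Two atoms of type (i) are handled by the unitarity of $U(t)$. Finally, let $a$ have type (iii) and put $u=\cK P_\lambda a$. The energy inequality and \eqref{eq:ls} yield
\[
\|u\|_{L^\infty_tL^2_{x,z}}^2\le2\|a\|_{L^2}\|\one_BP_\lambda u\|_{L^2}\lesssim1.
\]
The same holds for $\cK^*$, which settles the two remaining pairs.
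\end{proof}

Since $\psi UE_0=\cK((\psi+\psi')UE_0)$, the lemma gives $\|\psi UE_0\|_{Z^{s,s'}}\lesssim\|E_0\|_{H^{s,s'}}$. Multiplication by a function in $C_0^\infty(\R_t)$ is bounded on $Z_\lambda$, because the second term of the norm is the $B^{1/2}_{2,\infty}(\R;L^2)$ norm of $U(-t)u$. For $T\le1$ we have $\cI g=\psi e^t\cK(e^{-t}\one_{[0,T]}g)$ on $[0,T]$, and therefore
\begin{equation}\label{eq:duh}
\|\cI g\|_{Z^{s,s'}(T)}\lesssim\|\cK(e^{-t}\one_{[0,T]}g)\|_{Z^{s,s'}}.
\end{equation}

For the wave part we use the following standard facts, see \cite{GTV97} and \cite[Section 2.6]{T06}. If $0\le b<b_1<\frac12$ and $T\le1$, then
\begin{equation}\label{eq:wave}
\begin{gathered}
\|\one_{[0,T]}n\|_{Y^b_\pm}\lesssim T^{b_1-b}\|n\|_{Y^{b_1}_\pm},\\
\|\psi WN_0\|_{Y^{1-b_1}}\lesssim\|N_0\|_{L^2},\qquad
\|\psi\cJ(\one_{[0,T]}h)\|_{Y^{1-b_1}}\lesssim T^{b_1-b}\|h\|_{Y^{-b}}.
\end{gathered}
\end{equation}

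The last lemma is contained in \cite[Lemmas 2.1 and 2.2]{HKKS23}.

\begin{lem}\label{lem:HKKS}
Let $0<T<1$, $f\in L^2(\R^m)$ and $g=g_1+g_2$, with $g_2=0$ if $\lambda=1$. Then
\[
\Big\|P_\lambda\Big(e^{it\Delta'}f+\int_0^te^{i(t-t')\Delta'}g\,dt'\Big)\Big\|_{F_\lambda}
\lesssim\|f_\lambda\|_{L^2}+\|g_1\|_{L^{p'}_{t,x}}+\lambda^{-\frac12}\sum_j\|g_2\|_{L^{1,2}_j}.
\]
\end{lem}

\section{Local well-posedness of the degenerate Zakharov system}\label{sec:lwp}

As in \cite{HKKS23}, we pass to the unknown $N=n-i|\nabla'|^{-1}\partial_tn$. With $N_0=n_0-i|\nabla'|^{-1}n_1$, the problem \eqref{eq:dZ} becomes
\begin{equation}\label{eq:int}
E=UE_0-i\cI(E\Re N),\qquad N=WN_0+i\cJ(|\nabla'||E|^2).
\end{equation}
It is invariant under $(E,N)\mapsto(\overline E,\overline N)(-t,x,-z)$, so we consider only $t\ge0$. In this section and the next, $l=s-\frac12$. We need two pairs of nonlinear estimates.

\begin{prop}\label{prop:A}
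Assume \eqref{eq:range} and $s'>0$. There is $b\in(0,\frac12)$ such that
\begin{align}
\|\cK(nu)\|_{Z^{s,s'}}&\lesssim\|n\|_{Y^{l,s',b}_\pm}\|u\|_{Z^{s,s'}},\label{eq:A1}\\
\||\nabla'|(u\overline v)\|_{Y^{l,s',-b}}&\lesssim\|u\|_{Z^{s,s'}}\|v\|_{Z^{s,s'}}.\label{eq:A2}
\end{align}
\end{prop}

The product $nu$ is defined by continuous extension. It equals the sum of the pointwise products $n_\lambda u$, so it is local in time.

\begin{prop}\label{prop:B}
Let $s>\frac{d-2}2$ and $0<T<1$. For functions on $[0,T]\times\R^m$,
\begin{align}
\Big\|\int_0^te^{i(t-t')\Delta'}(Vu)\,dt'\Big\|_{F^s(T)}&\lesssim\|V\|_{L^2_tH^l_x}\|u\|_{F^s(T)},\label{eq:B1}\\
\||\nabla'|(u\overline v)\|_{L^2_tH^l_x}&\lesssim\|u\|_{F^s(T)}\|v\|_{F^s(T)}.\label{eq:B2}
\end{align}
\end{prop}

Both propositions are proved in Section \ref{sec:nonlin}. If $s'>0$, we fix $b_1\in(b,\frac12)$.

\begin{thm}\label{thm:lwp}
Assume \eqref{eq:range}. Every point of $H^{s,s'}\times H^{l,s'}$ has a neighbourhood $\mathcal O$ and a time $T>0$ such that, for $(E_0,N_0)\in\mathcal O$, the system \eqref{eq:int} has a unique solution $(E,N)\in C([0,T];H^{s,s'}\times H^{l,s'})$ with
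\begin{align*}
(E,N)&\in Z^{s,s'}(T)\times Y^{l,s',1-b_1}(T)&&\text{if }s'>0,\\
E(t,x,y+t)&\in L^2(\R_y;F^s(T))&&\text{if }s'=0.
\end{align*}
The solution depends real-analytically on the data. If $s'>0$, then $T$ can be chosen to depend only on the norm of the data.
\end{thm}

\begin{proof}
Let $s'>0$. Conjugation maps $Y_+^b$ to $Y_-^b$. So \eqref{eq:duh}, \eqref{eq:wave} and Proposition \ref{prop:A} show that the bilinear operators in \eqref{eq:int} have norm $O(T^{b_1-b})$ on $Z^{s,s'}(T)\times Y^{l,s',1-b_1}(T)$. The contraction principle gives existence and analytic dependence. The same bounds on short subintervals give uniqueness.

Now let $s'=0$, so that $s>\frac{d-2}2$. Put $u(t,x,y)=E(t,x,y+t)$ and insert the formula for $N$ into the equation for $E$. Suppressing $x$, we obtain
\begin{equation}\label{eq:cubic}
u=e^{it\Delta'}E_0-i\int_0^te^{i(t-t')\Delta'}\big((V_0+V(u,u))u\big)\,dt',
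\end{equation}
where $V_0(t,y)=\Re W(t)N_0(y+t)$ and
\[
V(u,v)(t,y)=\Re\, i\int_0^tW(r)|\nabla'|(u\overline v)(t-r,y+r)\,dr.
\]
For a function $f$ of $y$ with values in a normed space $\mathcal X$, let
\[
[f]_{\mathcal X}=\sup_{y_0\in\R}\|f\|_{L^2([y_0,y_0+T];\mathcal X)}.
\]
If $f\in L^2(\R;\mathcal X)$, then $[f]_{\mathcal X}\to0$ as $T\to0$. For every $y$ we have $\|V_0(y)\|_{L^2_tH^l}\le[N_0]_{H^l}$. Moreover, Minkowski's inequality and \eqref{eq:B2} give
\[
\|V(u,v)(y)\|_{L^2_tH^l}\le\int_0^T\||\nabla'|(u\overline v)(\cdot,y+r)\|_{L^2_tH^l}\,dr\lesssim[u]_{F^s}[v]_{F^s}.
\]
We equip $L^2_yF^s(T)$ with the equivalent norm $\|u\|=[u]_{F^s}+\theta\|u\|_{L^2_yF^s}$, where $\theta>0$. Applying \eqref{eq:B1} for each $y$, we find that the linear operator in \eqref{eq:cubic} has norm $O([N_0]_{H^l})$ and the trilinear one has norm $O(1)$, uniformly in $\theta$ and $T$. By Lemma \ref{lem:HKKS},
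\[
\|e^{it\Delta'}E_0\|\lesssim[E_0]_{H^s}+\theta\|E_0\|_{H^{s,0}}.
\]
For small $\theta$ and $T$, both this quantity and $[N_0]_{H^l}$ are small throughout a neighbourhood of the given datum. The contraction principle then yields a solution which depends analytically on the data. Uniqueness follows because $[u]_{F^s}$ is small on short intervals for every $u\in L^2_yF^s(T)$.

Clearly $E\in C([0,T];H^{s,0})$. By \eqref{eq:B2}, the function $h=|\nabla'||u|^2$ belongs to $L^1_yL^2_tH^l$, and
\[
\cJ(|\nabla'||E|^2)(t,z)=\int_\R\one_{[0,t]}(z-y)\,W(t-z+y)h(z-y,y)\,dy.
\]
For fixed $y$, the integrand is continuous in $t$ with values in $L^2_zH^l$, and its norm is at most $\|h(\cdot,y)\|_{L^2_tH^l}$. Hence $N\in C([0,T];H^{l,0})$, and $N$ is also analytic in the data.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

Throughout this section $\xi_0,\xi_1,\xi_2\in\R^m$ are vectors with
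\[
\xi_1=\xi_0+\xi_2,\qquad\LR{\xi_j}\sim\lambda_j,\qquad\lambda=\max_j\lambda_j,\qquad\nu=\min_j\lambda_j.
\]
The two largest $\lambda_j$ are comparable. We put
\[
\Phi=|\xi_1|^2-|\xi_2|^2\pm|\xi_0|,\qquad
\Gamma_w=\{(\xi_0,\xi_2):w\le\LR{\lambda^{-1}|\xi_0\wedge\xi_2|}<2w\}.
\]
The number $|\xi_i\wedge\xi_j|$ is the same for all $i\ne j$. Thus $w$ measures the smallest height of the frequency triangle, and $w\lesssim\nu$.

\begin{lem}\label{lem:conv}
For $j=0,1,2$ let $f_j\ge0$ have norm one in $L^2(\R^m\times\R)$ and be supported in $\{\LR\xi\sim\lambda_j\}\times I_j$, where $I_j$ is any interval of length $L_j\ge1$. Let
\[
J=\int_{\Gamma_w}\int_{\R^2}f_0(\xi_0,\sigma_0)f_1(\xi_1,\sigma_0+\sigma_2+\Phi)f_2(\xi_2,\sigma_2)\,d\sigma_0\,d\sigma_2\,d\xi_0\,d\xi_2
\]
and $H=\lambda^{-1}\max(L_0\lambda_0,L_1\lambda_2,L_2\lambda_1)\gtrsim1$. Then
\[
J^2\lesssim\frac{L_0L_1L_2}\lambda\,w^{m-3}\min\Big(1,\frac{w^2}H\Big).
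\]
\end{lem}

\begin{proof}
\emph{Step 1: Localization.} We may assume that, for some unit vector $\omega$ and all $j$,
\begin{equation}\label{eq:box}
|\xi_j\wedge\omega|\lesssim w,\qquad\xi_j\cdot\omega\text{ lies in a fixed interval of length }O(\nu).
\end{equation}
This is trivial if $\lambda\lesssim1$. Otherwise let $\xi_i$ and $\xi_j$ be the two vectors of size $\lambda$, and let $\xi_k$ be the third. Partition $\{|\xi|\sim\lambda\}$ into sets $A$ of radial length $\nu$ and angular width $w/\lambda$. If $\xi_i$ lies in a set $A$ with direction $\omega$, then on $\Gamma_w$
\[
\xi_k\in R_\omega=\{\xi:|\xi\cdot\omega|\lesssim\nu,\ |\xi\wedge\omega|\lesssim w\},\qquad\xi_j\in\pm A+R_\omega.
\]
The sets $\pm A+R_\omega$ have bounded overlap in $\{|\xi|\sim\lambda\}$. So the pieces of $f_i$ and $f_j$ can be summed by the Cauchy--Schwarz inequality.

\emph{Step 2: The bound involving $H$.} If we fix $\xi_0$, $\xi_1$ or $\xi_2$, then the gradient of $\Phi$ in the remaining variable is $\pm2\xi_k+O(1)$, with $k=0$, $2$ or $1$ respectively. We claim that the part of the box \eqref{eq:box} on which $\Phi$ lies in a given interval of length $L\ge1$ has measure $O(Lw^{m-1}/\lambda_k)$.

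If $\lambda_k\lesssim1$, the whole box has measure $O(1)$. If $\lambda_k\gg w$, then $|\xi_k\cdot\omega|\sim\lambda_k$, and we integrate first in the direction $\omega$, treating the two signs of $\xi_k\cdot\omega$ separately. If $1\ll\lambda_k\lesssim w$, the box is a cube of side $O(w)$, and we argue in the same way with the largest component of $\xi_k$. This proves the claim.

For fixed $(\xi_0,\sigma_0)$, the set of contributing $(\xi_2,\sigma_2)$ therefore has measure $O(L_1L_2w^{m-1}/\lambda_0)$. By the Cauchy--Schwarz inequality, $J^2$ obeys the same bound. Fixing the arguments of $f_1$ or $f_2$ instead gives $L_0L_2w^{m-1}/\lambda_2$ and $L_0L_1w^{m-1}/\lambda_1$. Hence
\[
J^2\lesssim L_0L_1L_2w^{m-1}(\lambda H)^{-1}.
\]
This proves the lemma if $w\lesssim1$.

\emph{Step 3: The transversal bound.} Let $w\gg1$, so that $|\xi_1\wedge\xi_2|\sim\lambda w$ and $|\xi_j|\gtrsim w$. Splitting the $I_j$ into unit intervals costs a factor $(L_0L_1L_2)^{1/2}$. We then apply the Cauchy--Schwarz inequality in the $\sigma$ variables. It remains to prove, uniformly in $c\in\R$, that
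\begin{equation}\label{eq:LW}
\int_\Gamma g_0(\xi_0)g_1(\xi_1)g_2(\xi_2)\,d\xi_0\,d\xi_2\lesssim\lambda^{-\frac12}w^{\frac{m-3}2}\prod_j\|g_j\|_{L^2},
\end{equation}
where $g_j\ge0$ and $\Gamma$ is the part of $\Gamma_w$ on which \eqref{eq:box} holds and $|\Phi-c|\le2$.

We may fix the sign of $\xi_0\cdot\omega$. Then $\pm|\xi_0|=2\beta\cdot\xi_0+O(w)$ for some $\beta\in\{\omega/2,-\omega/2\}$. With $\eta_j=\xi_j+\beta$ we get $|\eta_1|^2-|\eta_2|^2=c+O(w)$ on $\Gamma$. By orthogonality we may therefore add to the definition of $\Gamma$ the condition that
\begin{equation}\label{eq:shell}
|\eta_1|^2\text{ and }|\eta_2|^2\text{ lie in fixed intervals of length }O(w).
\end{equation}

Tile $\R^m$ by unit cubes. For two cubes $q_1,q_2$, consider the part of $\Gamma$ where $\xi_1\in q_1$ and $\xi_2\in q_2$, and let $D(q_1,q_2)$ be the set of the values of $\xi_0$ that occur there. Pick a point of this part, with $(\xi_1,\xi_2)=(a_1,a_2)$ say. On $q_1\times q_2$,
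\[
\Phi=2a_1\cdot\xi_1-2a_2\cdot\xi_2+\mathrm{const}+O(1).
\]
By orthogonality we can thus confine both $a_1\cdot\xi_1$ and $a_2\cdot\xi_2$ to intervals of length $O(1)$. For fixed $\xi_0$, the vector $\xi_2\in q_2$ then lies in a set of measure $O(|a_1\wedge a_2|^{-1})$. So this part of $\Gamma$ contributes at most
\[
C(\lambda w)^{-\frac12}\|\one_{D(q_1,q_2)}g_0\|_{L^2}\|\one_{q_1}g_1\|_{L^2}\|\one_{q_2}g_2\|_{L^2}.
\]
By the Cauchy--Schwarz inequality in $(q_1,q_2)$, \eqref{eq:LW} follows once we show that each $\xi_0$ belongs to $O(w^{m-2})$ of the sets $D(q_1,q_2)$.

Fix $\xi_0$, and let $\Sigma$ be the set of $\eta_2$ with $(\xi_0,\xi_2)\in\Gamma$. It suffices to show that $\Sigma$ meets $O(w^{m-2})$ unit cubes. Put
\[
\rho=\frac{\eta_2\cdot\xi_0}{|\xi_0|},\qquad r=\frac{|\eta_2\wedge\xi_0|}{|\xi_0|}\sim\frac{\lambda w}{\lambda_0}.
\]
Since $|\eta_1|^2-|\eta_2|^2=2\rho|\xi_0|+|\xi_0|^2$, condition \eqref{eq:shell} shows that $\rho$ varies on $\Sigma$ by $O(w/\lambda_0)=O(1)$. Then $r^2=|\eta_2|^2-\rho^2$ varies by $O(w+\lambda w/\lambda_0)=O(r)$, so $r$ varies by $O(1)$. Hence $\Sigma$ lies within distance $O(1)$ of a sphere of dimension $m-2$.

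Finally, $\Sigma$ has diameter $O(w)$. If $\lambda_0\lesssim w$, this follows from \eqref{eq:box}. If $\lambda_0\gg w$, the difference $\eta$ of two points of $\Sigma$ satisfies $|\eta\cdot\xi_0|\lesssim w$ and $|\eta\wedge\omega|\lesssim w$. As $|\xi_0\cdot\omega|\sim\lambda_0$ and $|\xi_0\wedge\omega|\lesssim w$, we get $|\eta\cdot\omega|\lesssim w^2/\lambda_0\lesssim w$. The count follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
\emph{Step 1: Reduction to a trilinear form.} Consider
\[
I(n,u_1,u_2)=\int a(\zeta_0,\zeta_2)\,\widehat n(\tau_0,\xi_0,\zeta_0)\,\overline{\widehat{u_1}(\tau_1,\xi_1,\zeta_1)}\,\widehat{u_2}(\tau_2,\xi_2,\zeta_2),
\]
where $(\tau_1,\xi_1,\zeta_1)=(\tau_0,\xi_0,\zeta_0)+(\tau_2,\xi_2,\zeta_2)$ and $|a|\lesssim\max_j\LR{\zeta_j}^{-s'}$. For each permutation $(i,j,k)$ of $(0,1,2)$,
\[
\frac{\LR{\zeta_i}}{\LR{\zeta_j}\LR{\zeta_k}}\lesssim\max\big(\LR{\zeta_j}^{-1},\LR{\zeta_k}^{-1}\big),\qquad\frac{\lambda_i}{\lambda_j\lambda_k}\lesssim\frac1\nu.
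\]
Recall that $s,s'\ge0$. By Lemma \ref{lem:K} and duality, both \eqref{eq:A1} and \eqref{eq:A2} follow from
\begin{equation}\label{eq:tri}
\sum_{\lambda_0,\lambda_1,\lambda_2}\lambda_0^{\frac12}\nu^{-s}|I(n^{\lambda_0},u_1^{\lambda_1},u_2^{\lambda_2})|
\lesssim\big\|\|n^\mu\|_{Y^b_\pm}\big\|_{\ell^2_\mu}\prod_{j=1,2}\big\|\|u_j^\mu\|_{Z_\mu}\big\|_{\ell^2_\mu}.
\end{equation}
Here $n^\mu$ and $u_j^\mu$ are arbitrary functions of dyadic frequency $\mu$. We drop the superscripts from now on.

By \eqref{eq:range} and $s'>0$, we can choose $\kappa$ with
\[
\max(0,1-2s')<\kappa<\min\Big(1,s-\frac{m-3}2\Big).
\]
Put $\gamma=\frac{m-3}2+\kappa<s$ and $\gamma_+=\max(\gamma,0)\le s$. If $s>0$, we choose $\kappa$ so that $\gamma>0$. If $s=0$, then $m=2$, $\kappa<\frac12$ and $\gamma<0$. Fix $\varepsilon>0$ with $3\varepsilon<\frac\kappa2$ and $\frac{1-\kappa}2+3\varepsilon<s'$, and set $b=\frac{1-\varepsilon}2$.

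\emph{Step 2: Bounded modulations.} Let $\sigma_0=\tau_0\mp|\xi_0|$, and $\sigma_j=\tau_j+|\xi_j|^2+\zeta_j$ for $j=1,2$. Then
\[
\sigma_1=(\sigma_0+\zeta_0)+\sigma_2+\Phi.
\]
Suppose that the three functions have $L^2$ norm one and that $|\sigma_j|\lesssim L_j$ on their Fourier supports. We take absolute values in $I$ and use
\[
|a|\lesssim\sum_{i=0}^2\sum_MM^{-s'}\one_{\{|\zeta_i|\le M\}}.
\]
For fixed $i$ and $M$ we may assume that $\zeta_0$ lies in an interval of length $O(M)$. Indeed, if $i\ne0$, we cut the two other longitudinal frequencies into such intervals and use orthogonality.

We apply Lemma \ref{lem:conv} to $f_j(\xi_j,\sigma_j)=\|\widehat{u_j}\|_{L^2_{\zeta_j}}$, $j=1,2$, and to the function $f_0(\xi_0,\rho)$ obtained by integrating $|\widehat n|$ over the line $\sigma_0+\zeta_0=\rho$. This function has norm $O(\min(M,L_0)^{1/2})$, and $\rho$ lies in an interval of length $O(\max(M,L_0))$. The contribution of $M$ and $\Gamma_w$ is therefore at most
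\[
CM^{\frac12-s'}\Big(\frac{L_0L_1L_2}\lambda\Big)^{\frac12}K_w,\qquad K_w=w^{\frac{m-3}2}\min\Big(1,\frac{w^2}H\Big)^{\frac12},
\]
where now $H=\lambda^{-1}\max(M\lambda_0,L_0\lambda_0,L_1\lambda_2,L_2\lambda_1)$. We have $K_w\le w^\gamma H^{-\kappa/2}$, and
\begin{equation}\label{eq:sumw}
\sum_{w\lesssim\nu}K_w\lesssim\nu^{\gamma_+}H^{-\frac\kappa2}.
\end{equation}
For $s>0$ this is clear. For $s=0$ we have $K_w=\min(w^{-1/2},w^{1/2}H^{-1/2})$, so the sum is $O(H^{-1/4})$. Next,
\[
H^{-\frac\kappa2}\le\Big(\frac{M\lambda_0}\lambda\Big)^{-\frac\kappa2+3\varepsilon}\Big(\frac{L_0\lambda_0}\lambda\cdot\frac{L_1\lambda_2}\lambda\cdot\frac{L_2\lambda_1}\lambda\Big)^{-\varepsilon}.
\]
The sum over $M$ converges by the choice of $\varepsilon$, and we arrive at
\begin{equation}\label{eq:block}
|I|\lesssim\lambda_0^{-\frac12}\nu^{\gamma_+}\Big(\frac{\lambda_0}\lambda\Big)^{\frac{1-\kappa}2}L_0^{\frac12-\varepsilon}(L_1L_2)^{\frac12}\Big(\frac{L_1\lambda_2}\lambda\Big)^{-\varepsilon}\Big(\frac{L_2\lambda_1}\lambda\Big)^{-\varepsilon}.
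\end{equation}

\emph{Step 3: The case $\lambda_1\sim\lambda_2$.} Here $\nu\sim\lambda_0$. Summing \eqref{eq:block} over dyadic modulations gives
\[
\lambda_0^{\frac12}\nu^{-s}|I|\lesssim\Big(\frac{\lambda_0}\lambda\Big)^{\frac{1-\kappa}2}\|n\|_{Y^b_\pm}\|u_1\|_{X^b}\|u_2\|_{X^b}.
\]
As $\kappa<1$, these terms satisfy \eqref{eq:tri}.

\emph{Step 4: The case $\nu=\lambda_2\ll\lambda_1\sim\lambda_0$.} This also covers $\lambda_1\ll\lambda_2$, by complex conjugation. Put $\ell=\lambda/\nu$. We split $u_1$ into one piece with $|\sigma_1|\lesssim\ell$, for which we take $L_1=\ell$, and dyadic pieces with $L_1\gg\ell$. Then \eqref{eq:block} can be summed, and
\begin{equation}\label{eq:star}
|I|\lesssim\lambda^{-\frac12}\nu^{\gamma_+}\|n\|_{Y^b_\pm}\|u_1\|_*\|u_2\|_{X^b},\qquad
\|u\|_*=\ell^{\frac12}\|u\|_{L^2}+\sup_{L\gg\ell}L^{\frac12}\|Q_Lu\|_{L^2}.
\end{equation}

To control the first term of $\|u_1\|_*$ we localize in $x$. Take a real Schwartz function $\chi$ on $\R^m$ with $\int\chi^3=1$ and $\widehat\chi$ supported in $\{|\xi|\le\frac1{10}\}$. Put $\chi_k(x)=\chi(x/\nu-k)$ for $k\in\mathbb Z^m$. By Poisson summation, $\sum_k\chi_k^3=1$. The symbol $a$ acts only in $z$, so
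\[
I(n,u_1,u_2)=\sum_kI(\chi_kn,\chi_ku_1,\chi_ku_2).
\]
Multiplication by $\chi_k$ changes $\xi$ by at most $\frac1{10\nu}$. It thus changes $\sigma_0$ and $\sigma_2$ by $O(1)$, and $\sigma_1$ by $O(\ell)$. Decomposing dyadically in the modulation and using $\sum_k\chi_k^2\lesssim1$, we get
\[
\sum_k\|\chi_kn\|_{Y^b_\pm}^2\lesssim\|n\|_{Y^b_\pm}^2,\qquad\sum_k\|\chi_ku_2\|_{X^b}^2\lesssim\|u_2\|_{X^b}^2.
\]
The local smoothing norm with balls of radius $\sim\nu$ gives $\ell^{1/2}\|\chi_ku_1\|_{L^2}\lesssim\|u_1\|_{Z_\lambda}$. For $L\gg\ell$ we have $\|Q_L(\chi_ku_1)\|_{L^2}\lesssim\sum_{L'\sim L}\|Q_{L'}u_1\|_{L^2}$. Hence $\sup_k\|\chi_ku_1\|_*\lesssim\|u_1\|_{Z_\lambda}$. Applying \eqref{eq:star} for each $k$, we conclude that
\begin{equation}\label{eq:HL}
|I|\lesssim\lambda^{-\frac12}\nu^{\gamma_+}\|n\|_{Y^b_\pm}\|u_1\|_{Z_\lambda}\|u_2\|_{Z_\nu}.
\end{equation}
If $s>0$, then $\gamma_+<s$, and \eqref{eq:tri} follows.

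\emph{Step 5: The endpoint $s=0$, $m=2$.} It remains to sum over $\nu\gg1$ in Step 4. Let $\Theta=\tau_0+|\xi_0|^2+\zeta_0$, so that
\[
\Theta=\sigma_1-\sigma_2-2\xi_0\cdot\xi_2.
\]
If $w\ll\nu$, then $|\xi_0\cdot\xi_2|\sim\lambda\nu$. If also $H\ll\nu^2$, then $L_1,L_2\ll\lambda\nu$, and so $|\Theta|\sim\lambda\nu$.

Let $n^{(\nu)}$ be the Fourier restriction of $n$ to $C^{-1}\lambda\nu\le|\Theta|\le C\lambda\nu$, with $C$ large. Multiplication by $\chi_k$ changes $\Theta$ only by $O(\lambda/\nu)$. Thus $\chi_k(n-n^{(\nu)})$ contributes in Step 2 only when $w\sim\nu$ or $H\gtrsim\nu^2$. In both cases \eqref{eq:sumw} holds with $\gamma$ in place of $\gamma_+$. In the first case this follows from $K_w\le w^\gamma H^{-\kappa/2}$, and in the second from
\[
\sum_{w\lesssim\nu}K_w\lesssim\nu^{\frac12}H^{-\frac12}\lesssim\nu^{\kappa-\frac12}H^{-\frac\kappa2}.
\]
Repeating Step 4 for $n-n^{(\nu)}$, and using \eqref{eq:HL} for $n^{(\nu)}$, we obtain
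\[
|I|\lesssim\lambda^{-\frac12}\big(\nu^\gamma\|n\|_{Y^b_\pm}+\|n^{(\nu)}\|_{Y^b_\pm}\big)\|u_1\|_{Z_\lambda}\|u_2\|_{Z_\nu}.
\]
Since $\gamma<0$ and $\sum_\nu\|n^{(\nu)}\|_{Y^b_\pm}^2\lesssim\|n\|_{Y^b_\pm}^2$, the Cauchy--Schwarz inequality gives \eqref{eq:tri}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
We follow \cite[Section 4]{HKKS23}, with the potential in $L^2_t$ instead of $L^\infty_t$. For $\lambda>1$,
\[
u_\lambda=\sum_j\prod_{i<j}(1-P_{\lambda,i})P_{\lambda,j}u_\lambda,
\]
and the products are convolutions with measures of bounded mass. H\"older's inequality in $L_j^{\infty,2}\times L_j^{2,\infty}$ gives
\[
\|u_\lambda\overline{v_\nu}\|_{L^2_{t,x}}\lesssim\lambda^{-\frac12}c_\nu\|u_\lambda\|_{F_\lambda}\|v_\nu\|_{F_\nu},\qquad\nu\le\lambda.
\]
For $\lambda=1$ this follows from Bernstein's inequality. Since $s>\frac{m-1}2$, dyadic summation yields \eqref{eq:B2}.

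For \eqref{eq:B1} we apply Lemma \ref{lem:HKKS} to $P_{\lambda_1}(V_{\lambda_0}u_{\lambda_2})$. If $\lambda_2\ll\lambda_1\sim\lambda_0$, we use
\[
\|V_{\lambda_0}u_{\lambda_2}\|_{L_j^{1,2}}\le c_{\lambda_2}\|V_{\lambda_0}\|_{L^2_{t,x}}\|u_{\lambda_2}\|_{F_{\lambda_2}}.
\]
Otherwise $\lambda_0,\lambda_1\lesssim\lambda_2$. With $\frac1r=\frac12-\frac2{m(m+2)}$ we then have
\[
\|V_{\lambda_0}u_{\lambda_2}\|_{L^{p'}_{t,x}}\le\|V_{\lambda_0}\|_{L^2_tL^m_x}\|u_{\lambda_2}\|_{L^{m+2}_tL^r_x}\lesssim\lambda_0^{\frac{m-2}2}\|V_{\lambda_0}\|_{L^2_{t,x}}\|u_{\lambda_2}\|_{F_{\lambda_2}},
\]
by Bernstein's inequality and interpolation between $L^\infty_tL^2_x$ and $L^p_{t,x}$. After inserting the Sobolev weights, the two cases give the factors $c_{\lambda_2}\lambda_2^{-s}$ and $(\lambda_1/\lambda_2)^s\lambda_0^{\frac{m-1}2-s}$. Both are summable.
\end{proof}

\appendix

\section{Examples showing that the range is sharp}

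We prove Theorem \ref{thm:sharp} by examining Picard iterates, a method that goes back to Bourgain \cite{B97}. The hypothesis means the following. For some $T>0$ there is a $C^3$ map from a neighbourhood of the origin in $H^{s,s'}\times H^{l,s'}$ to $C([0,T];H^{s,s'}\times H^{l,s'})$ which agrees with the solution map of \eqref{eq:int} on small smooth data. We may take $T$ to be a small fixed number. Along data with compact Fourier support, the Taylor coefficients at the origin are then bounded multilinear maps. They include
\begin{gather*}
E^{(2)}=-i\cI(E^{(1)}\Re N^{(1)}),\qquad N^{(2)}=i\cJ|\nabla'||E^{(1)}|^2,\\
N^{(3)}=2i\cJ|\nabla'|\Re\big(\overline{E^{(1)}}E^{(2)}\big),
\end{gather*}
where $E^{(1)}=UE_0$ and $N^{(1)}=WN_0$.

We polarize the quadratic terms, separate $N^{(1)}$ from its conjugate by replacing $N_0$ with $iN_0$, and test against free waves. This bounds the forms $\int f_0f_1f_2\int_0^te^{it'\Omega}\,dt'$ for $t\le T$. Here $f_j=f_j(\xi_j,\zeta_j)$, $(\xi_1,\zeta_1)=(\xi_0,\zeta_0)+(\xi_2,\zeta_2)$, and
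\[
\Omega=|\xi_0|+|\xi_1|^2-|\xi_2|^2+\zeta_0.
\]
Taking real parts and integrating over $t\in[0,T]$ produces the non-negative kernel $(1-\cos T\Omega)/\Omega^2$. Put
\[
\Lambda(f_0,f_1,f_2)=\int_{|\Omega|\le1/T}f_0f_1f_2,\qquad\|f\|_{a,a'}=\|\LR\xi^a\LR\zeta^{a'}f\|_{L^2}.
\]
For compactly supported $f_j\ge0$ we obtain
\begin{align}
\Lambda(f_0,f_1,f_2)&\lesssim\|f_0\|_{l,s'}\|f_1\|_{-s,-s'}\|f_2\|_{s,s'},\label{eq:S}\\
\Lambda(|\xi|f_0,f_1,f_2)&\lesssim\|f_0\|_{-l,-s'}\|f_1\|_{s,s'}\|f_2\|_{s,s'}.\label{eq:W}
\end{align}
Below we write $\xi=(\xi^1,\xi')\in\R\times\R^{m-1}$ and let $\lambda\to\infty$. In the first three examples, whenever $f_1f_2\ne0$ we have $f_0=1$ and $|\Omega|\lesssim1$, with an absolute constant.

\subsection*{The condition $s'\ge0$}
Take $f_1=f_2=\one_{\{|\xi|\le1,\,|\zeta-\lambda|\le1\}}$ and $f_0=\one_{\{|\xi|\le2,\,|\zeta|\le2\}}$. Then \eqref{eq:W} gives $1\lesssim\lambda^{2s'}$.

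\subsection*{The conditions $l=s-\frac12$, $s+2s'>\frac{d-2}2$ and $s\ge\frac{d-4}2$}
Let $R\ge1$, $c\in\R$ and $\lambda\gg R^2+|c|$. Let $\varphi\ge0$ be bounded and supported in $\{|\xi'|\le R\}$. Take
\begin{align*}
f_2&=\varphi(\xi')\one_{\{|\xi^1|\le1,\ ||\xi'|^2+\zeta-c|\le1\}},\\
f_1&=\one_{\{|\xi^1-\lambda|\le1,\ |\xi'|\le R,\ ||\xi|^2+\zeta+\lambda-c|\le1\}},\\
f_0&=\one_{\{|\xi^1-\lambda|\le2,\ |\xi'|\le2R,\ |\zeta+\lambda^2|\le10\lambda\}}.
\end{align*}
Then $\Lambda\sim R^{m-1}\int\varphi$, while
\[
\|f_1\|_{a,a'}\sim\lambda^{a+2a'}R^{\frac{m-1}2},\qquad\|f_0\|_{a,a'}\sim\lambda^{a+2a'+\frac12}R^{\frac{m-1}2}.
\]
So \eqref{eq:S} and \eqref{eq:W} yield
\[
\int\varphi\,d\xi'\lesssim\lambda^{-|l-s+\frac12|}\big\|\LR{\xi'}^s\LR{|\xi'|^2-c}^{s'}\varphi\big\|_{L^2}.
\]
This forces $l=s-\frac12$. The constant does not depend on $R$ or $c$, so by duality
\[
\sup_{c\in\R}\int_{\R^{m-1}}\LR{\xi'}^{-2s}\LR{|\xi'|^2-c}^{-2s'}\,d\xi'<\infty.
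\]
The choice $c=0$ gives $s+2s'>\frac{m-1}2$. For $c=r^2\gg1$, the set $\{||\xi'|^2-c|\le1\}$ has measure $\sim r^{m-3}$, which gives $s\ge\frac{m-3}2$.

\subsection*{The condition $s\ge0$}
Take
\begin{gather*}
f_2=\one_{\{|\xi^1-\lambda|\le\lambda^{-1},\ |\xi'|\le1,\ |\zeta|\le1\}},\qquad
f_1=\one_{\{|\xi|\le1,\ |\zeta-\lambda^2+\lambda|\le1\}},\\
f_0=\one_{\{|\xi+\lambda e_1|\le3,\ |\zeta-\lambda^2+\lambda|\le2\}}.
\end{gather*}
Then \eqref{eq:S} with $l=s-\frac12$ gives $\lambda^{-1}\lesssim\lambda^{2s-1}$.

\subsection*{The case $d=4$, $s=0$}
It remains to exclude this case, in which $m=3$ and $l=-\frac12$. We show that $N^{(3)}$ is unbounded for every $s'$. Let $\widehat{E_0}$ and $\widehat{N_0}$ be the characteristic functions of
\begin{align*}
A_2&=\{\xi^1>0,\ ||\xi|^2-\lambda^2|\le1,\ |\xi'|\le\lambda^{\frac12},\ |\zeta|\le1\},\\
A_0&=\{|\xi^1+\lambda|\le2,\ |\xi'|\le2\lambda^{\frac12},\ |\zeta-\lambda^2+\lambda|\le2\}.
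\end{align*}
Then $|A_2|\sim1$ and $|A_0|\sim\lambda$. Also $|\xi^1-\lambda|\le1$ on $A_2$, and $|\xi|=\lambda+O(1)$ on $A_0$. The functions $g_+=N^{(1)}E^{(1)}$ and $g_-=\overline{N^{(1)}}E^{(1)}$ have disjoint $\xi$-supports, and hence
\[
\big(N^{(3)}(T),W(T)|\nabla'|^{-1}N_0\big)=\tfrac12\big(q_+-\overline{q_-}\big),\qquad q_\pm=\int_0^T(\cI g_\pm,g_\pm)\,dt.
\]
The term $N^{(3)}$ is real-linear in $N_0$ and quadratic in $E_0$. Its boundedness therefore implies
\begin{equation}\label{eq:q}
|q_+-\overline{q_-}|\lesssim\|E_0\|_{H^{0,s'}}^2\|N_0\|_{H^{-\frac12,s'}}\||\nabla'|^{-1}N_0\|_{H^{\frac12,-s'}}\sim1.
\end{equation}

Up to a positive constant, the spatial Fourier transform of $g_\pm$ is $e^{it(\pm\lambda-\lambda^2)}G_\pm(t)$. Here $G_\pm(t)$ is the convolution $G_\pm(0)=\one_{\pm A_0}*\one_{A_2}$ with a factor $e^{it\vartheta}$, $\vartheta=O(1)$, inserted in the integral. Consequently, for $t\le T$ and $k\le2$,
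\[
|\partial_t^kG_\pm(t)|\lesssim G_\pm(0)\lesssim1,\qquad|G_\pm(t)|\ge\tfrac12G_\pm(0).
\]
With $\omega_\pm=|\xi|^2+\zeta\pm\lambda-\lambda^2$, the number $q_\pm$ is a positive constant times the integral over $(\xi,\zeta)$ of
\[
\int_0^T\!\!\int_0^te^{-i(t-t')\omega_\pm}G_\pm(t')\overline{G_\pm(t)}\,dt'\,dt
=\frac1{i\omega_\pm}\int_0^T|G_\pm|^2\,dt+O\Big(\frac{G_\pm(0)^2}{\omega_\pm^2}\Big).
\]
This expansion holds for $|\omega_\pm|\ge1$, by two integrations by parts.

The support of $G_-$ has measure $O(\lambda)$, and there $\omega_-=2\lambda^2+O(\lambda)$. So $q_-=O(\lambda^{-1})$.

On the support of $G_+$ we have $|\xi^1|\le3$ and $|\zeta-\lambda^2+\lambda|\le3$, so $\omega_+=|\xi'|^2+O(1)$. The region $|\xi'|\lesssim1$ and the error term thus contribute $O(1)$ to $q_+$. Moreover, $G_+(0)=|A_2|\sim1$ when $|\xi^1|\le1$, $|\xi'|\le\lambda^{1/2}$ and $|\zeta-\lambda^2+\lambda|\le1$. Since $\xi'\in\R^2$,
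\[
|q_+|\gtrsim T\int_{1\ll|\xi'|\le\lambda^{1/2}}\frac{d\xi'}{|\xi'|^2}-O(1)\gtrsim T\log\lambda-O(1).
\]
This contradicts \eqref{eq:q} and completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
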